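# Optimal randomized search of w rays by several robots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A target lies at an unknown position on one of $w$ rays, and $\lambda$ robots search for it from the common origin. We determine the optimal randomized competitive ratio for all $w$ and $\lambda$, both when the cost is the total distance travelled and when it is the elapsed time. For total distance, this improves the bound of Kao, Ma, Sipser and Yin (SODA 1994) whenever $1<\lambda<w$. It also proves their conjecture that some optimal strategy assigns all robots but one to a single ray each. For time, it shows that their conjectured even partition of the rays is optimal among randomized strategies exactly when $\lambda$ divides $w$.

## 1. Introduction

Write $(j,x)$ for the point at depth $x$ on ray $j$. A deterministic strategy consists of $\lambda$ continuous trajectories starting at the origin. Its cost $C(j,x)$ is measured at the first visit to $(j,x)$, in one of two ways:

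- **Distance:** the total distance travelled by all robots.
- **Time:** the elapsed time, when every robot has speed at most 1.

A randomized strategy is a probability distribution over deterministic ones. It is $R$-competitive if $\mathbb E\,C(j,x)\le Rx+o(x)$ for every ray $j$. Let $R_D(w,\lambda)$ and $R_T(w,\lambda)$ be the optimal ratios in the two models.

The distance model was used in [6] to study hybrid algorithms, in which $w$ algorithms are interleaved using $\lambda$ memory areas. It is known that $R_D(w,w)=w$ [1], and clearly $R_T(w,w)=1$. We therefore assume $1\le\lambda<w$ and put
$$k=w-\lambda,\qquad q=\lambda-1 .$$

### Previous results

For one robot the two models coincide, and the optimal ratio is
$$R_1(w)=1+\frac2w\min_{r>1}\frac{1+r+\dots+r^{w-1}}{\ln r}.$$
The strategy goes back to Beck and Newman [2], Gal [4], and Kao, Reif and Tate [5]. Its optimality for all $w$ is due to Kao, Ma, Sipser and Yin [6], with another proof by Schuierer [10]. Both proofs use a reduction to cyclic strategies, which Ma and Yin recently proved in full [9].

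For several robots, the optimal *deterministic* ratios are known for distance [6] and for time (López-Ortiz and Schuierer [8]; see also Kupavskii and Welzl [7]). To our knowledge, the best *randomized* bound for distance has remained that of [6]:
$$R_D(w,\lambda)\le\frac1w\Big(q+\sqrt{(k+1)R_1(k+1)}\Big)^2. \tag{1}$$
For time, one can split the rays evenly among the robots and run the one-robot strategy on each part. We know of no tight randomized lower bound for $1<\lambda<w$ in either model.

Section 4 of [6] makes two conjectures.

1. For distance, there is an optimal randomized strategy in which one robot searches $w-\lambda+1$ rays and every other robot searches only one ray.
2. For time, the optimal ratios are achieved by partitioning the rays as evenly as possible.

### New results

**Theorem 1.**
$$R_D(w,\lambda)=\frac1w\left(\lambda^2+k+2\min_{r>1}\frac{1+r+\dots+r^k+q\sqrt{2(r^k-1)}}{\ln r}\right).$$
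This ratio is attained by a strategy of the form in Conjecture 1. It is strictly smaller than the bound (1) whenever $\lambda>1$.

**Theorem 2.**
$$R_T(w,\lambda)=1+\frac2w\min_{r>1}\frac{r^w-1}{(r^\lambda-1)\ln r}.$$
If $\lambda\mid w$, the even partition attains this ratio. Otherwise, all strategies that partition the rays among the robots, even at random, are bounded away from it.

Both upper bounds hold for every $x\ge1$ without the $o(x)$ term. Some rounded values follow.

| $(w,\lambda)$ | bound (1) | $R_D$ | time, even partition | $R_T$ |
|---|---|---|---|---|
| (3,2) | 5.414 | 5.245 | 3.394 | 2.970 |
| (4,2) | 8.457 | 8.314 | 4.591 | 4.591 |
| (4,3) | 6.326 | 6.070 | 2.796 | 2.400 |

### Method

Our method resembles the *bidding function* approach of Degryse, Zaakour, Dürr and Angelopoulos [3] to learning-augmented online bidding. They represent a randomized sequence by one monotone function sampled on a randomly shifted lattice. Expected costs become integrals of that function. One can then optimize its shape, which turns out to include a plateau, and certify optimality by duality.

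We describe the robots' turning points by a bidding function. In the distance model we add a second function, with two plateaus, that couples the remaining robots to these bids. Our dual certificate is a tangent-plane inequality that applies to each bid separately. It needs no assumption on the order of the bids, so no reduction to cyclic strategies is required. All proofs are self-contained.

## 2. Three tools

### Sampling a bidding function

Let $B(t)=r^t$ with $r>1$, let $\xi$ be uniform in $[0,1)$, and define bids $b_s=B(s+\xi)$ for $s=0,1,\dots$. Restrict $s$ to an independent, uniformly random residue class modulo $m$. The reference points $s+\xi$ then have spacing $m$ and a uniform offset. Hence, for $x\ge1$, the first such bid $b\ge x$ satisfies
$$\mathbb E f(b)=\frac1m\int_0^m f\big(xB(u)\big)\,du. \tag{2}$$

### Averaging over targets

For a deterministic strategy and an integer $N\ge2$, let
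$$\Lambda_N=\sum_{j=1}^w\sum_{n=2}^N\frac{C(j,n)}{n(n-1)}+\frac wN\max_j C(j,N).$$
Similar weights are standard [5, 10].

Suppose a randomized strategy is $R$-competitive and $R'>R$. Then $\mathbb E\,C(j,n)\le R'n+K$ for some constant $K$ and all $j,n$. Bounding the maximum by a sum shows that $\mathbb E\Lambda_N-wR'\ln N$ is bounded above.

To prove a lower bound $R^*$, it therefore suffices to show that every deterministic strategy with $\Lambda_N<\infty$ satisfies
$$\Lambda_N\ge wR^*\ln N-O(1). \tag{3}$$
Here and below, $O(1)$ depends only on $w$ and $\lambda$.

### A tangent plane

For $X>0$ and $Y\ge0$, define
$$c(X,Y)=\frac{e^Y-1}{e^X-1}.$$
This function is not convex, but the tangent planes we need lie below it.

**Lemma 3.** Let $0<X_0<Y_0$. At $(X_0,Y_0)$, put $\alpha=\partial_Yc$, $\gamma=-\partial_Xc$ and $\eta=\alpha Y_0-\gamma X_0-c$. Then $\gamma>\alpha>0$. If $\eta\ge0$, then
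$$c(X,Y)+\eta\ge\alpha Y-\gamma X\qquad(X>0,\ Y\ge0),$$
with equality only at $(X_0,Y_0)$.

*Proof.* Put $v_0=e^{X_0}-1$ and $\delta=e^{Y_0}-e^{X_0}$. Then $\alpha=e^{Y_0}/v_0$ and $\gamma-\alpha=\delta/v_0^2>0$. Also
$$\frac{\eta}{c(X_0,Y_0)}=\Big(Y_0+\frac{Y_0}{e^{Y_0}-1}\Big)-\Big(X_0+\frac{X_0}{e^{X_0}-1}\Big)-1 .$$
Since $x/(e^x-1)$ is decreasing, $\eta\ge0$ implies $Y_0-X_0\ge1$. Hence $\delta>1$.

Let $v=e^X-1$. If $\alpha v\le1$, then $c(X,Y)\ge Y/v\ge\alpha Y$, and the claimed inequality is strict.

If $\alpha v\ge1$, the difference of its two sides is uniquely minimized over $Y$ at $e^Y=\alpha v$. There it equals
$$\psi(v)=\alpha-\frac1v-\alpha\ln(\alpha v)+\gamma\ln(1+v)+\eta .$$
We have $\psi(1/\alpha)>0$ and $\psi(v_0)=\psi'(v_0)=0$. Moreover,
$$v^2(1+v)\psi'(v)=(\gamma-\alpha)v^2+(1-\alpha)v+1,$$
and the roots of this quadratic are $v_0/\delta<v_0$. So $\psi$ increases up to $v_0/\delta$, decreases from there to $v_0$, and then increases. It is therefore positive on $[1/\alpha,\infty)$ except at $v_0$. ∎

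## 3. Time: proof of Theorem 2

Let $L>0$ minimize $c(\lambda L,wL)/L$, and let $M$ be the minimum. A minimizer exists because the expression tends to infinity at both ends. We must show that $R_T=1+2M/w$.

**Upper bound.** Take $r=e^L$, and let $J$ be uniform modulo $w$. Bid $b_s$ is a round trip to depth $b_s$ on ray $(s+J)\bmod w$, made by robot $s\bmod\lambda$. Robots move at full speed and never wait, so this trip starts by time $2b_s/(r^\lambda-1)$. By (2),
$$\frac{\mathbb E\,C(j,x)}x\le1+\frac1w\int_0^w\frac{2r^u}{r^\lambda-1}\,du=1+\frac{2M}w .$$

**Lower bound.** Apply Lemma 3 at $(\lambda L,wL)$. Stationarity of $L$ says that $\eta=0$, so $w\alpha-\lambda\gamma=M$.

Fix a deterministic strategy and shift the clock so that it starts at time 1. An *excursion* is a maximal time interval during which a given robot is away from the origin. Let $\tau(j,n)$ be the earliest starting time of an excursion that reaches $(j,n)$. This exists because only finitely many excursions of depth at least 1 start in a bounded period. It is nondecreasing in $n$, and
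$$C(j,n)\ge\tau(j,n)+n-1 .$$
With $t^*=2N+\max_j\tau(j,N)$, it follows that
$$\Lambda_N\ge w\ln N+\sum_j\Big(\frac{t^*}N+\sum_{n=2}^N\frac{\tau(j,n)}{n(n-1)}\Big)-O(1). \tag{4}$$

Fix $j$. Let $t_1<\dots<t_m$ be the values of $\tau(j,\cdot)$ on $\{1,\dots,N\}$, and put $t_{m+1}=t^*$. Let $b_i$ be the largest $n\le N$ with $\tau(j,n)=t_i$. By summation by parts, the bracket in (4) equals
$$t_1+\sum_{i=1}^m\frac{t_{i+1}-t_i}{b_i}=t_1+2\sum_{i=1}^m c(X_i,Y_i),$$
where
$$X_i=\ln\frac{t_i+2b_i}{t_i},\qquad Y_i=\ln\frac{t_{i+1}}{t_i}.$$

On each ray, $\ln t_1+\sum_iY_i=\ln t^*$. Across all rays, the intervals $(t_i,t_i+2b_i)$ lie in $[1,t^*]$ and are contained in distinct excursions. At most $\lambda$ of them contain any given time, so the sum of all the $X_i$ is at most $\lambda\ln t^*$.

Now use Lemma 3 and the bound $t_1\ge2\alpha\ln t_1-O(1)$. The sum over $j$ in (4) is at least $2(w\alpha-\lambda\gamma)\ln t^*-O(1)$. Since $t^*\ge N$,
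$$\Lambda_N\ge(w+2M)\ln N-O(1), \tag{5}$$
which is (3).

**Partitions.** If $\lambda\mid w$, substituting $r^\lambda$ for the variable gives $R_T(w,\lambda)=R_1(w/\lambda)$. So the even partition is optimal.

Suppose $\lambda\nmid w$. Put $M_0=M_1=0$ and $M_m=\min_{\ell>0}c(\ell,m\ell)/\ell$ for $m\ge2$. Lemma 3, including its equality case and $\gamma>\alpha>0$, gives $M_m>m\alpha-\gamma$ for every integer $m\ge0$.

Consider a deterministic strategy in which robot $i$ alone searches $m_i$ of the rays, with $\sum m_i=w$. Apply (5) to each robot separately; the corresponding bound is trivial when $m_i\le1$. Summing gives
$$\Lambda_N\ge\Big(w+2\sum_iM_{m_i}\Big)\ln N-O(1),\qquad \sum_iM_{m_i}>w\alpha-\lambda\gamma=M .$$
There are finitely many vectors $(m_i)$, so the gap is uniform and survives taking expectations. ∎

## 4. Distance: the strategy

Fix a minimizer $r$ in Theorem 1. It exists because the expression tends to infinity as $r\to1$ and as $r\to\infty$. From now on, let
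$$L=\ln r,\qquad \rho=r^k,\qquad P=\sum_{i=0}^kr^i,\qquad h=\sqrt{\frac{\rho-1}2},$$
$$\mu=2h+\frac1h=\frac\rho h,\qquad \kappa=4h-\mu\ln\rho .$$
The claimed ratio $R^*$ is given by
$$wR^*=\lambda^2+k+\frac{2P+4qh}L .$$

**Lemma 4.** We have $\sum_{i=0}^kr^i(iL-1)=q\kappa/2$. Moreover $\kappa\ge0$ and $3<\rho<5$. Consequently $1<h<\sqrt2$ and $3<\mu<5/\sqrt2$.

*Proof.* The identity is the stationarity condition for $(P+2qh)/L$, since $dh/dL=k\mu/4$.

The function $\varphi(x)=e^x(x-1)$ is convex for $x\ge0$. Put
$$\bar\varphi=\tfrac12\big(\varphi(0)+\varphi(\ln\rho)\big)=\tfrac12\big(\rho\ln\rho-\rho-1\big).$$
We have $h\kappa=2(\rho-1)-\rho\ln\rho=-\int_0^{\ln\rho}\varphi$. The trapezoid and chord bounds for a convex function give
$$\bar\varphi-\frac{h\kappa}L\ \le\ \sum_{i=0}^k\varphi(iL)=\frac{q\kappa}2\ \le\ (k+1)\bar\varphi .$$

The concave function $2(\rho-1)-\rho\ln\rho$ is positive on $(1,4]$ and negative on $[5,\infty)$. If $\kappa<0$, then $\rho>4$ and so $\bar\varphi>0$, contradicting the left inequality. Hence $\kappa\ge0$ and $\rho<5$. The right inequality now gives $\bar\varphi\ge0$, which forces $\rho>3$. ∎

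**The strategy.** Permute the rays uniformly at random. One robot, the *sweeper*, visits the first $k+1$ rays cyclically, going to depth $b_s=B(s+\xi)$ in round $s$. Each of the other $q$ robots, the *escorts*, has one of the remaining rays. Define
$$G(z)=\min\Big\{\max\Big\{z,\frac1{rh}\Big\},\frac1h\Big\}.$$
When the sweeper is at depth $x$ on its way out in round $s$, the escorts are at depth $b_sG(x/b_s)$. They stand still while it returns. Before round 0 they move to depth $b_0/(rh)<1$.

Thus the escorts walk abreast of the sweeper from depth $b_s/(rh)$ to depth $b_s/h$, and otherwise wait. The deterministic strategy of [6] also has robots walking abreast, and [6] suggests that waiting should help randomized strategies. The factor $h$ specifies where the joint walk belongs.

When the sweeper is outbound at depth $x$ in a round with bid $b$, the total distance travelled is at most
$$\frac{2b}{r-1}+x+q\,b\,G(x/b). \tag{6}$$

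A target at depth $x\ge1$ on an escort's ray is found in the first round with $b\ge hx$, when all robots are at depth $x$. By (2) with $m=1$, its expected cost is at most $x(\lambda+2h/L)$.

For a target on a swept ray, apply (2) with $m=k+1$ to (6). Splitting the integral at $r^u=h$ and $r^u=rh$ gives
$$\int_0^{k+1}r^uG(r^{-u})\,du=\frac{1-1/h}L+1+\frac{\rho/h-1}L=1+\frac{2h}L .$$
So the expected cost is at most
$$\frac x{k+1}\Big(k+1+\frac{2P}L+q\Big(1+\frac{2h}L\Big)\Big).$$
The two cases have probabilities $q/w$ and $(k+1)/w$. Combining them gives $\mathbb E\,C(j,x)\le R^*x$.

**Comparison with (1).** In this paragraph only, define $L,\rho,P,h$ using the $r$ that minimizes $P/L$. Put $\Gamma=(k+1)R_1(k+1)=k+1+2P/L$. The trapezoid bound gives
$$P\ge\frac{\rho-1}L+\frac{1+\rho}2\ge\frac{2h^2}L+2h,$$
so $\Gamma\ge k+(1+2h/L)^2$. For $q\ge1$ it follows that
$$wR^*\le q^2+2q(1+2h/L)+\Gamma<\big(q+\sqrt\Gamma\big)^2 .$$

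## 5. Distance: the lower bound

We first reduce to a finite problem and put an optimal solution in normal form. We then split its cost into a term for the unoccupied rays and one term for each pair of robots.

### 5.1 A finite problem

Consider the star graph with $w$ paths of $N$ unit edges. A *state* $(x,\pi)$ consists of explored depths $x\in\{1,\dots,N\}^w$ and robot positions $\pi$ at explored vertices. A step moves one robot along one edge and costs
$$S(x)=\sum_j1/x_j,$$
evaluated before the step. A *play* is a sequence of steps that ends when all $x_j=N$.

Let $V(x,\pi)$ be the least cost of a play from $(x,\pi)$. It is attained, because each step costs at least $w/N$. Let $V_0$ be this value when all $x_j=1$ and the robots stand at depth 1 on distinct rays.

Let $D(j,n)$ be the number of the step that discovers $(j,n)$. Since $1/x_j=1/N+\sum_{n=x_j+1}^N1/(n(n-1))$, a play from the initial state costs
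$$\sum_j\sum_{n=2}^N\frac{D(j,n)}{n(n-1)}+\frac wN\max_jD(j,N). \tag{7}$$

Any continuous strategy with $\Lambda_N<\infty$ yields a play with $D(j,n)\le\lambda+C(j,n)$. First move all robots to the origin, and then keep each at the last vertex visited by its continuous counterpart. The weights in (7) sum to $w$, so
$$\Lambda_N\ge V_0-\lambda w. \tag{8}$$

Call a state *normal* if the robots are on distinct rays, each at the deepest explored vertex of its ray. The other $k$ rays are *free*. We use two kinds of move between normal states:

- An *advance* moves one robot outward by one edge.
- A *switch* moves a robot from depth $b$ to the deepest explored vertex of a shallowest free ray, whose depth $\beta$ satisfies $\beta<b$. It takes $b+\beta$ steps.

The next two lemmas have one-robot counterparts in [9, Propositions 1 and 2].

**Lemma 5.** Some optimal play from the initial state consists of advances and switches.

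*Proof.* The value $V$ is invariant under renaming rays and robots, and is nonincreasing in $x$. Also, $V(x,\pi)\le V(x,\pi')+d\,S(x)$ if $\pi'$ can be reached from $\pi$ in $d$ steps within the explored region.

Take an optimal play from a nonterminal normal state $(x,\pi)$. Suppose its first discovery is a vertex $v$, made by robot $i$, which starts at distance $d$ from $v$. Let $(x^+,\pi^+)$ result from moving only robot $i$ to $v$. All other movement can be postponed, because $S(x^+)\le S(x)$. Hence
$$V(x,\pi)\ge d\,S(x)+V(x^+,\pi^+).$$
So any sequence of at most $d$ steps that reaches a state of value at most $V(x^+,\pi^+)$ begins an optimal play. Let $b$ be the depth of robot $i$. There are three cases.

- *The ray of $v$ is occupied by a robot $i'$.* Advance $i'$. If $i\ne i'$, then move $i$ to the old position of $i'$. This reaches $(x^+,\pi^+)$, up to renaming, in $d$ steps.
- *The ray of $v$ is free and has depth $z\ge b$.* Advance $i$ on its own ray to depth $z+1$. Compared with $(x^+,\pi^+)$, a free ray has depth $z$ instead of $b$.
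- *The ray of $v$ is free and has depth $z<b$.* Switch $i$ to a shallowest free ray, of depth $\beta\le z$, and advance it to depth $z+1$. This takes $d$ steps. Compared with $(x^+,\pi^+)$, a free ray has depth $z$ instead of $\beta$.

Thus some optimal play starts with an advance, or with a switch followed by an advance. Induct on the number of unexplored vertices. ∎

Fix such a play. Each switch replaces the smallest free depth $\beta$ by a larger depth $b$, and the $k$ free depths start at 1 and end at $N$. Therefore
$$\text{the successive values of }\beta\text{ are nondecreasing, and }\sum_{\text{switches}}\ln\frac b\beta=k\ln N. \tag{9}$$

**Lemma 6.** Every switch with $b<N$ has $b\ge3\beta/2$.

*Proof.* Let the switch go from ray $j$ to ray $j'$, and let $S$ be the current step cost. In (7), $S$ is the total weight of the events still to come, including termination. Suppose $(j,b+1)$ is discovered $W$ steps after the switch begins. We compare the play with two modifications.

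First, insert a step to $(j,b+1)$ and a step back, just before the switch. This brings that discovery forward by $W-1$ and delays every other event by at most 2. Optimality gives
$$W\le2b(b+1)S .$$

Second, replace the switch by $b-\beta$ inward steps on ray $j$, and continue with the names $j$ and $j'$ exchanged. The continuation runs $2\beta$ steps ahead of the original. The vertices $(j',n)$ with $\beta<n\le b$ have total weight $\omega=1/\beta-1/b$, and are delayed by at most $W-2\beta$. All other outstanding events occur $2\beta$ steps earlier, up to exchanging events of equal weight. Optimality gives $\omega(W-2\beta)\ge2\beta(S-\omega)$, that is,
$$\omega W\ge2\beta S .$$

Together these imply $\beta^2\le(b-\beta)(b+1)$. If $b<3\beta/2$, then $b-\beta<\beta/2$, and $b+1\le2\beta$ by integrality. This is a contradiction. ∎

### 5.2 Splitting the cost

Perform the steps continuously. This can only lower the cost $\int S\,dD$, where $D$ is the distance travelled. Let $y_i$ be the depth of robot $i$, and let switch $s$ leave from depth $b_s$. The quantity $S$ changes only during advances, and during advances
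$$D=\sum_iy_i-\lambda+2\sum_{\text{earlier switches }s}b_s,\qquad -dS=\sum_i\frac{dy_i}{y_i^2}.$$
Let $S_s$ be the value of $S$ at switch $s$. Integration by parts gives
$$V_0\ge\int\Big(\sum_iy_i\Big)\Big(\sum_i\frac{dy_i}{y_i^2}\Big)+2\sum_sb_sS_s-\lambda w .$$
Here and below, integrals along the play are taken over advances only.

The diagonal terms $\int dy_i/y_i$ sum to $w\ln N$, since each ray is explored once from 1 to $N$. Let $\sigma_s$ be the sum of the reciprocal depths of the free rays just before switch $s$. Then $b_sS_s=1+b_s\sigma_s+\sum_i b_s/y_i$, where $i$ ranges over the robots that are not switching. Thus
$$V_0\ge w\ln N+2\sum_s(1+b_s\sigma_s)+\sum_{\text{pairs of robots}}\Pi-\lambda w. \tag{10}$$
For a pair of robots with depths $u$ and $v$, the term $\Pi$ is
$$\Pi=\int\Big(\frac{v\,du}{u^2}+\frac{u\,dv}{v^2}\Big)+\sum_{\text{switches by either robot}}\frac{2b}y,$$
where $y$ is the depth of the member of the pair that is not switching.

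### 5.3 The free rays

**Lemma 7.**
$$\sum_s\Big(1+b_s\sigma_s+\frac{q\kappa}2\Big)\ge\frac{P+q\kappa/2}L\,\ln N-O(1).$$

*Proof.* Apply Lemma 3 at $(L,(k+1)L)$, where $c=P$. By Lemma 4,
$$\eta=L\frac{dP}{dL}-P=\frac{q\kappa}2\ge0,\qquad (k+1)\alpha-\gamma=\frac{P+\eta}L .$$

Number the switches $1,\dots,m$ and put $t_s=1+b_1+\dots+b_s$, with $t_0=1$. Some switch has $b_s=N$, so $t_m\ge N$.

Let $s'$ be the next switch into the ray vacated by switch $s$, or $s'=m$ if there is none. That ray contributes $1/b_s$ to $\sigma_i$ for $s<i\le s'$. Together with the term 1 of switch $s$, it contributes to $\sum_i(1+b_i\sigma_i)$ the amount
$$1+\frac{t_{s'}-t_s}{b_s}=c(X_s,Y_s),\qquad X_s=\ln\frac{t_s}{t_{s-1}},\quad Y_s=\ln\frac{t_{s'}}{t_{s-1}} .$$
An initially free ray that is first entered by switch $s'$ contributes $t_{s'}-1\ge\alpha\ln t_{s'}-O(1)$.

We have $\sum_sX_s=\ln t_m$. Exactly $k$ rays are free before each switch, so the $Y_s$ and the $k$ initial terms $\ln t_{s'}$ sum to $(k+1)\ln t_m$. Summing Lemma 3 over the switches gives the lower bound $((k+1)\alpha-\gamma)\ln t_m-O(1)$, as required. ∎

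### 5.4 A pair of robots

**Lemma 8.** For every pair of robots,
$$\Pi\ge2\ln N+\sum_{\text{switches by either robot}}\Big(\mu\ln\frac b\beta+\kappa\Big).$$

*Proof.* Number the switches of this pair $1,\dots,m$, with data $(b_s,\beta_s,y_s)$. Put $\beta_0=y_0=1$ and $b_{m+1}=y_{m+1}=N$. Define
$$\Theta(t)=e^t-e^{-t}-2t,\qquad g(t)=e^{-t}-1+t .$$
Note that $\Theta(t)$ has the sign of $t$.

Call $s\in\{1,\dots,m-1\}$ a *descent* if $\varepsilon_s:=\ln(y_s/y_{s+1})>0$. At a descent, switches $s$ and $s+1$ must be made by different robots. Put $d_s=\Theta(\varepsilon_s)$ at descents and $d_s=0$ otherwise.

Step 1 shows that a descent saves at most $d_s$ in movement cost. Steps 2 and 3 show that the adjacent switches pay for this saving.

**Step 1: movement between switches.** For $0\le s\le m$, let $I_s$ be the part of the integral between switches $s$ and $s+1$. Abbreviate $(\beta,y,b',y')=(\beta_s,y_s,b_{s+1},y_{s+1})$. We claim that
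$$I_s\ge J_s-d_s,\qquad\text{where } J_s=\frac y\beta-\frac{y'}{b'}+2\ln\frac{y'}y. \tag{11}$$

Both depths are nondecreasing in this period, and
$$\frac{v\,du}{u^2}+\frac{u\,dv}{v^2}-d\Big(2\ln v-\frac vu\Big)=\frac{(u-v)^2}{uv^2}\,dv\ge0. \tag{12}$$
If the same robot makes both switches, take $u:\beta\to b'$ and $v:y\to y'$. Then (12) gives $I_s\ge J_s$. This also covers $s=0$ and $s=m$, since the two depths agree at the start and at the end of the play.

Otherwise take $u:\beta\to y'$ and $v:y\to b'$. Inequality (12), and its version with $u$ and $v$ exchanged, give
$$I_s\ge J_s-\Theta\big(\ln(b'/y')\big),\qquad I_s\ge J_s-\Theta\big(\ln(y/\beta)\big).$$
These prove (11) if $b'\le y'$ or $y\le\beta$.

So assume $\beta<y$ and $y'<b'$. By Fubini's theorem,
$$I_s=y\Big(\frac1\beta-\frac1{y'}\Big)+\beta\Big(\frac1y-\frac1{b'}\Big)+\int_\beta^{y'}\!\!\int_y^{b'}K(a,z)\,dz\,da .$$
Here $K(a,z)=a^{-2}$ if $v$ reaches $z$ before $u$ reaches $a$, and $K(a,z)=z^{-2}$ otherwise. We always have $K\ge\max(a,z)^{-2}$. So $I_s$ is at least its value on the path that visits the new points in increasing order of depth.

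- If $y\le y'$, that path moves $u$ to $y$, then both robots to $y'$, then $v$ to $b'$. Its value is $(y/\beta-1)+2\ln(y'/y)+(1-y'/b')=J_s$.
- If $y'<y$, it moves $u$ first and then $v$. Its value is $y(1/\beta-1/y')+y'(1/y-1/b')=J_s-\Theta(\varepsilon_s)$.

This proves (11). Summing it over $s$ gives
$$\Pi\ge2\ln N+\sum_{s=1}^m\Big(\mu\ln\frac{b_s}{\beta_s}+\kappa\Big)+\sum_{s=1}^mH_s-\sum_sd_s,$$
where
$$H_s=\frac{2b_s}{y_s}+\frac{y_s}{\beta_s}-\frac{y_s}{b_s}-\mu\ln\frac{b_s}{\beta_s}-\kappa .$$
It remains to show that $\sum H_s\ge\sum d_s$.

**Step 2: the slack at a switch.** Put
$$\theta_s=\ln\frac{b_s}{y_s},\qquad \Delta_s=\ln\frac{y_s}{\mu\beta_s},$$
$$p(t)=2e^t-e^{-t}-\mu t-\Big(2h-\frac1h-\mu\ln h\Big).$$
Using $h\mu=\rho$, direct substitution gives
$$H_s=p(\theta_s)+\mu\big(e^{\Delta_s}-1-\Delta_s\big),\qquad p'(t)=e^{-t}\Big(2e^t-\frac1h\Big)(e^t-h).$$
In particular, $p\ge p(\ln h)=0$ on $[0,\infty)$. We claim that
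$$H_s\ge p(\theta_s)\,\mathbf 1[\theta_s\ge0]+g(|\Delta_s|). \tag{13}$$

Drop the index $s$. If $\theta\ge0$, the claim follows from $\mu>1$ and $e^\Delta-1-\Delta\ge g(|\Delta|)$.

If $\theta<0$, then $b<y\le N$, so $b\in[3\beta/2,y]$ by Lemma 6. Fix $\beta$ and $y$, and let $b$ vary over this interval. On $(-\infty,0]$ the function $p$ first increases and then decreases, so $H$ is smallest at an endpoint. The endpoint $b=y$ has $\theta=0$ and is already covered. At $b=3\beta/2$,
$$H=\frac{3\beta}y+\frac y{3\beta}-F(\rho),\qquad F(\rho)=4h-\mu\ln\frac{2\rho}3 .$$

Regard $h$ and $\mu$ as functions of $\rho\ge3$. Since $(4h)'=1/h=\mu/\rho$ and $\mu'\ge0$, we have $F'=-\mu'\ln(2\rho/3)\le0$. Hence $F(\rho)\le F(3)=4-3\ln2<1.93$.

Let $\nu=\ln(\mu/3)$, so that $0<\nu<0.17$ by Lemma 4. Using $z+1/z\ge2+(\ln z)^2$, we obtain
$$H\ge(\Delta+\nu)^2+0.07\ge(\Delta+\nu)^2+\nu^2\ge\Delta^2/2\ge g(|\Delta|).$$
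This proves (13).

**Step 3: paying for descents.** Let $s$ be a descent. The robot at depth $y_s$ makes switch $s+1$, so $b_{s+1}\ge y_s$. Also $\beta_s\le\beta_{s+1}$ by (9). Writing $\Delta^\pm=\max(\pm\Delta,0)$, we get
$$0<\varepsilon_s\le\theta_{s+1},\qquad \varepsilon_s\le\Delta_s-\Delta_{s+1}\le\Delta_s^++\Delta_{s+1}^-. \tag{14}$$

For $0\le t\le\ln h$ we have $\Theta'(t)=(e^t-1)g'(t)\le g'(t)/2$, because $h<\sqrt2$. For $t\ge\ln h$ we use $\Theta''\le p''$ and $p'(\ln h)=0$ to get
$$\Theta'(t)\le\Theta'(\ln h)+p'(t)\le g'(t)/2+p'(t).$$
Integrating these bounds and using the first part of (14) gives
$$d_s\le\tfrac12g(\varepsilon_s)+p\big(\max(\varepsilon_s,\ln h)\big)\le\tfrac12g(\varepsilon_s)+p(\theta_{s+1}).$$

On $[0,\infty)$ the function $g$ is increasing and convex. It also satisfies $g(2t)\le4g(t)$, since $g'(2t)\le2g'(t)$. Therefore $g(a+z)\le2g(a)+2g(z)$ for $a,z\ge0$. The second part of (14) now yields
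$$d_s\le p(\theta_{s+1})+g(\Delta_s^+)+g(\Delta_{s+1}^-).$$
Sum this over all descents. Since $g(\Delta^+)+g(\Delta^-)=g(|\Delta|)$, inequality (13) gives $\sum d_s\le\sum H_s$. ∎

### 5.5 Completing the proof of Theorem 1

There are $\lambda q/2$ pairs of robots, and every switch belongs to $q$ of them. Substituting Lemma 8 and (9) into (10) gives
$$V_0\ge(w+\lambda q+q\mu k)\ln N+2\sum_s\Big(1+b_s\sigma_s+\frac{q\kappa}2\Big)-O(1).$$
Now apply Lemma 7, and use $\kappa=4h-\mu kL$ and $w+\lambda q=\lambda^2+k$:
$$V_0\ge\Big(\lambda^2+k+\frac{2P+4qh}L\Big)\ln N-O(1)=wR^*\ln N-O(1).$$
By (8), this proves (3). The strategy of Section 4 is therefore optimal. ∎
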